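\documentclass[11pt]{amsart}
\usepackage{latexsym,amssymb,amsmath}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\KK{\mathbb K}
\def\kk{\Bbbk}
\def\fg{{\mathfrak g}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\ot{\otimes}
\def\op{\oplus}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\newcommand\exam{{\medskip\noindent {\em Example}.}\hspace{2mm}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Deligne dimension formulas for arbitrary series of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an infinite series of compact groups, possibly finite, with representations whose tensor powers have bounded length in each degree. We prove that it has the two features Deligne predicted for the exceptional Lie algebras. The dimensions of the irreducible constituents are products of linear functions of finitely many parameters, read off from the composition factors. The limiting tensor category is defined over the algebraic closure of the field these parameters generate. The proofs use the classification of finite simple groups and a theorem of Cherlin and Hrushovski.
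\end{abstract}

\maketitle

\section{Introduction}

This paper explains why the dimension formulas of an infinite series of groups break into linear factors. Deligne \cite{del} observed that the first four tensor powers of the adjoint representation decompose alike for all exceptional Lie algebras. He, Cohen and de Man \cite{cdm} found that the dimensions of the summands are quotients of products of linear functions of one parameter. He conjectured that these formulas come from a tensor category over the field of rational functions in that parameter.

Landsberg and Manivel \cite{lm} derived fifteen of the twenty-five formulas from triality and Weyl's formula. They call a family with such formulas a {\it series in the strong sense of Deligne}. They ask how these series can be constructed, and give a sufficient condition on root systems. We show that for infinite families no condition is needed: uniform decomposition forces both the linear factors and the category.

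For a representation $V$ of a compact group $G$, put
$$m_k(G,V)=\dim\End_G(V^{\ot k})=\int_G|\chi_V|^{2k}.$$
This is nondecreasing in $k$. A {\it series} is a sequence of closed subgroups $G_i\subset U(V_i)$ such that $m_k(G_i,V_i)$ is bounded in $i$ for each $k$. Complex reductive groups are included through their maximal compact subgroups.

The {\it simple factors} of a compact Lie group $G$ are the adjoint simple factors of $G^\circ$ and the nonabelian composition factors of $G/G^\circ$. The following simple groups, with $n\ge9$, are called {\it standard}. Each has a {\it parameter} $t$.

\medskip
\begin{center}\begin{tabular}{lc}
compact classical, with natural module of dimension $n$ & $t=n$\\
alternating of degree $n$ & $t=n$\\
classical over $\FF_q$ of rank $r$, with natural module of dimension $n$ & $t=q^r$
\end{tabular}\end{center}
\medskip

\noindent The rank always means that of the ambient algebraic group. Our first result needs a hypothesis only in degree four.

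\begin{theo}\label{dim}
For every $C$ there are an integer $s$ and a finite set of polynomials
$$P=c\prod_{l}(T_{j_l}+a_l)\in\QQ[T_1,\dots,T_s],\qquad c,a_l\in\QQ,$$
with the following property. Let $G\subset U(V)$ be closed, with $m_4(G,V)\le C$. Then $G$ has at most $s$ simple factors up to isomorphism. If $V$ is irreducible, $\dim V$ is the value of one of these polynomials at the parameters of the standard simple factors of $G$.

Each $a_l$ is an integer if the corresponding parameter is $n$, and is $0$ or $\pm q^m$, $m\in\ZZ$, if it is $q^r$.
\end{theo}

\exam The Weil representations of $Sp_{2r}(q)$, for fixed odd $q$, have dimensions $(t\pm1)/2$. The normalizer of a Heisenberg $2$-group, with simple factor $Sp_{2r}(2)$, acts in dimension $t$. Now let $G$ be the group of unitary monomial matrices of prime size $p$ whose permutations are affine maps of $\FF_p$. It has $m_2=3$ and no simple factor, so a bound in degree two would not be enough.

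\medskip
Fix a series and a nonprincipal ultrafilter $\cU$. Let $\KK$ be the ultrapower of $\CC$. The {\it limit} $\cT$ of the series is the subcategory of the ultraproduct of the categories ${\rm Rep}\,G_i$ generated by $V=(V_i)$ under sums, summands, tensor products and duals. It is a semisimple symmetric tensor category over $\KK$ with finite dimensional Hom spaces. In any given range of degrees it records the decomposition of the tensor powers of $V_i$ for $\cU$-almost all $i$. By theorem \ref{dim}, the parameters of the $G_i$ define finitely many elements $t_1,\dots,t_s$ of $\KK$. Let $\kk$ be the algebraic closure of $\QQ(t_1,\dots,t_s)$ in $\KK$.

\begin{theo}\label{main}
Let $\cT$ be the limit of any series.

1. The dimension of each simple object of $\cT$ is a rational multiple of a product of factors $t_j+a$, with $a\in\QQ$.

2. The category $\cT$ is obtained by extension of scalars from a semisimple symmetric tensor category over $\kk$.
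\end{theo}

Thus, in each range of degrees, suitable structure constants of ${\rm Rep}\,G_i$ are algebraic functions of the parameters for almost all $i$. A series has no other continuous invariants.

Such results are known for particular series, starting with the classical and symmetric groups \cite{del2}, where the ultraproduct construction also originates (see \cite{har}). They are known for the finite classical groups \cite{knop,hs}, for the oscillator representation \cite{sno}, and for automorphism groups of modules over some finite rings \cite{meir}. The closest general work concerns permutation groups. Cherlin and Hrushovski \cite{ch}, building on \cite{klm}, describe the finite structures with few types of quadruples, and their theory gives polynomial formulas for the sizes of orbits (see also \cite{wolf}). Proposition \ref{perm} is a version of this, which we prove directly. For linear groups, Guralnick and Tiep \cite{gt} treated the case where $m_k$, $k\le4$, is as small as for a classical group. Our reduction to primitive, tensor indecomposable modules is the usual one, as in their paper.

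Two limitations should be stated. The exceptional series is a finite list, so our theorems do not decide Deligne's conjecture about it. Also, we obtain the algebraic closure of $\QQ(t_1,\dots,t_s)$, and do not determine the smallest field of definition.

Theorem \ref{dim} is proved in sections 2 to 5. For theorem \ref{main}, we show in sections 6 and 7 that every derivation of $\KK$ over $\kk$ lifts to $\cT$.

\section{Simple normal subgroups}

Until the end of section 5, $C$ is fixed. A number is {\it bounded} if it is bounded in terms of $C$, and $b$ denotes such numbers. A group is bounded if it belongs to a finite list depending only on $C$. We write $\bar G$ for the image of $G\subset U(V)$ in $PU(V)$, and $r_k$ for the number of orbits of a permutation group on $k$-tuples.

The simple factors of a group are those of a closed normal subgroup together with those of the quotient. The simple factors of a subdirect product are those of its factors. We use three terms.
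\begin{itemize}
\item $G$ is {\it admissible} if it has boundedly many simple factors up to isomorphism, and each is bounded or standard, with $q$ bounded in the finite classical case.
\item An integer is {\it split over $G$} if it is given by a formula as in theorem \ref{dim}, with boundedly many factors, constants of bounded height, and each $q$ bounded. Bounded integers are split.
\item $H$ {\it descends from $G$} if each simple factor $S'$ of $H$ is bounded, or is a simple factor of $G$, or is close to a simple factor $S$ of $G$. Close means that both are alternating with degrees at bounded distance, or both are classical over the same bounded field with ranks at bounded distance.
\end{itemize}
The parameter of such an $S'$ is $t+a$ or $q^at$ with $|a|$ bounded. Hence an integer split over $H$ is split over $G$ when $H$ descends from $G$.

For a finite nonabelian simple group $S$, define a generating set $\cC(S)$, stable under $\Aut S$, as follows. If $S$ is standard alternating, take the $3$-cycles. If $S$ is standard classical, take the images of the unipotent matrices $g\ne1$ with $g-1$ of rank at most two. Otherwise take $S\setminus\{1\}$. Then
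\begin{equation}\label{size}
|\cC(S)|\le n^3\quad\text{for }A_n,\qquad |\cC(S)|\le q^{248r}\quad\text{in Lie type}.
\end{equation}
If $S$ is alternating or $q$ is bounded, the number of orbits of $S$ on $\cC(S)^k$ is bounded in terms of $C$ and $k$. Indeed, in the standard classical case an element of $\cC(S)$ is determined by two vectors and two covectors, and Witt's theorem applies.

\begin{lemm}\label{diam}
1. Let $G$ act on a finite set with $r_2\le C$. Let $D\subset G$ contain $1$ and be stable under conjugation. Then the orbits of the group generated by $D$ have at most $|D|^C$ points.

2. Suppose $m_2(G,V)\le C$. Let $D\subset\End V$ be a $G$-submodule containing $1$. Then the algebra generated by $D$ is a quotient of the $G$-module $D^{\ot C}$.
\end{lemm}

\begin{proof}
The sets $D^jx$ increase strictly until they stabilize. They are stable under $G_x$, which has at most $C$ orbits. Likewise the spans of the $j$-fold products of elements of $D$ form a chain of submodules of $\End V$, which has length at most $m_2$.
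\end{proof}

\begin{lemm}\label{field}
Suppose $m_2(G,V)\le C$. Let $N=S_1\times\cdots\times S_\ell$ be normal in $\bar G$, with the $S_j$ finite, nonabelian and simple. Let $U=U_1\ot\cdots\ot U_\ell$ be an irreducible constituent of $V$ under the preimage of $N$.

1. Fewer than $C$ of the $U_j$ have dimension greater than one.

2. If $\dim U_j>1$ and $S_j$ is of Lie type over $\FF_q$, then $q$ is bounded.
\end{lemm}

\begin{proof}
The irreducible $N$-constituents of $\End V$ form at most $C$ orbits under $G$, and $\End V$ contains $\bigotimes\End U_j$. The number of $S_j$ acting nontrivially on a constituent is constant along an orbit. This proves 1. It also shows that the constituents of $\End U_j$ form at most $C$ orbits under $\Aut S_j$.

Let $q=p^f$ be large. Then $U_j$ is a linear representation of the simply connected form $\hat S$ of $S_j$. Let $B=PT$ be a Borel subgroup, with $P$ a Sylow $p$-subgroup. The center of $P$ contains a subgroup $Z\simeq\FF_q$ on which $T$ acts through a character $\alpha:T\to\FF_q^*$ whose image contains the squares. (This is the highest root subgroup, or the center of $P$ in the Suzuki and Ree groups.)

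Some nontrivial character of $Z$ occurs in $U_j$. The eigenprojectors of its $T$-conjugates span a $B$-submodule of $\End U_j$ isomorphic to the regular representation of $\alpha(T)$. So for each of the at least $(q-1)/2$ characters $\theta=\lambda\circ\alpha$ of $T$, some constituent $X_\theta$ of $\End U_j$ occurs in $\Ind_B^{\hat S}\theta$.

By Mackey's formula, two principal series with a common constituent come from characters conjugate under the Weyl group. A Weyl group orbit contains at most $16$ of our characters. For the Suzuki and Ree groups this is because the Weyl group has order at most $16$. Otherwise, suppose $\lambda'\circ\alpha=\lambda\circ w\alpha$. Evaluating on the coroot of $\alpha$ gives $\lambda'(x^2)=\lambda(x^m)$ for all $x\in\FF_q^*$, with $|m|\le2$. This leaves at most ten choices for $\lambda'$.

Inner and diagonal automorphisms preserve each principal series. They have index at most $6f$ in $\Aut S_j$, and field and graph automorphisms permute the series. Hence $(q-1)/2\le96fC$, and $q$ is bounded.
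\end{proof}

\section{Representations of small degree}

In this section $S$ is a finite standard group, with $q$ bounded if it is classical. A number is {\it small} if it is at most $n^b$ for $A_n$, or at most $q^{br}$ for a classical group. We may assume that $n$ is large.

A rational function over $\QQ$ which takes integer values at infinitely many integers is a polynomial. So to prove that certain integers are split, it is enough to express them by boundedly many {\it quotients} of products of the allowed linear factors. Those quotients that are not polynomials contribute only finitely many values.

\begin{lemm}\label{small}
If an irreducible projective representation $U$ of $S$ has small dimension, this dimension is split over $S$.
\end{lemm}

\begin{proof}
Let $S=A_n$. Spin representations have dimension at least $2^{(n-3)/2}$. So $U$ occurs in a Specht module of dimension $f^\lambda\le2\dim U$, and after transposing we may assume $\lambda_1\ge\sqrt n$. Let $m\le\min(\lambda_1,n-\lambda_1)$. Then $\lambda$ contains a diagram with first row $\lambda_1$ and $m$ further boxes. Filling the first $m$ boxes of the first row first, we get $f^\lambda\ge\binom{\lambda_1}{m}$. So $n-\lambda_1$ is bounded, $\dim U=f^\lambda$, and the hook formula gives the result.

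Let $S$ be classical, of characteristic $p$. Embed its simply connected form in a group $\mathbf G^F$, where $\mathbf G$ has connected center of dimension at most two. Lusztig's Jordan decomposition \cite[2.6]{gm} gives
$$e\dim U=[\mathbf G^{*F}:\mathbf C^F]_{p'}\;\psi(1).$$
Here $e$ is a bounded integer, $\mathbf C$ is the connected centralizer of a semisimple element of the dual group, and $\psi$ is a unipotent character of $\mathbf C^F$.

For a group of rank $\rho$ with $\nu$ positive roots, the $p'$-part of the order is within a factor $2^\rho$ of $q^{\nu+\rho}$. So all but $br$ roots of $\mathbf G^*$ are roots of $\mathbf C$. A subsystem of a classical root system breaks the coordinates into blocks, and omits the roots joining different blocks. Therefore $\mathbf C^F$ has one classical component of bounded corank. It is of the same family as $S$: linear, unitary, or symplectic and orthogonal. The rest of $\mathbf C$ has bounded rank. By the order formulas, the index is a quotient of the required kind. It remains to treat a unipotent character of small degree, and we use the formulas of \cite[13.8]{car}.

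In the linear and unitary cases it is labelled by a partition $\lambda$ of $n$. The hook formula for its degree is a polynomial in $q$ of degree
$$\delta=\tfrac12\Big(n^2-\sum\lambda_i^2\Big)\ge\tfrac12n(n-\lambda_1),$$
and its value is at least $4^{-n}q^\delta$. So $n-\lambda_1$ is bounded. All but boundedly many factors of the hook formula then cancel or are bounded, and the others have the form $q^{n-j}\pm1$ with $j$ bounded.

In the other cases, for a group $L$ of rank $r$, the label is a symbol $(X,Y)$, with $0$ not in both $X$ and $Y$. Let $z_1\le\dots\le z_m$ be all its entries. The degree is
$$\frac{|L|_{p'}\prod_{x<x'}(q^{x'}-q^x)\prod_{y<y'}(q^{y'}-q^y)\prod_{x,y}(q^x+q^y)}
{2^c\,q^{\binom{m-2}2+\binom{m-4}2+\cdots}\prod_{i}\prod_{j=1}^{z_i}(q^{2j}-1)},\qquad 0\le c\le m.$$
Write $z_i=\beta_i+u_i$ with $\beta_i=\lfloor(i-1)/2\rfloor$. Then $u_i\ge0$, $\sum u_i=r$, $u_{i+2}\ge u_i$, and $u_2\ge1$ if $m\ge2$. So $m$ is at most one more than twice the number of nonzero $u_i$. One has
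$$\sum_i\beta_i(i-2-\beta_i)=\binom{m-2}2+\binom{m-4}2+\cdots.$$
Hence the expression above has degree in $q$ equal to
$$\delta=\deg|L|_{p'}+\sum_iu_i(i-2-2\beta_i)-\sum_iu_i^2\ \ge\ r\,(r-1-\max u_i).$$
Since $\prod_{j\ge1}(1-2^{-j})>1/4$, its value is at least $8^{-m}q^\delta/4$, and $m\le2r+1$. So $r-\max u_i$ is bounded. Then $m$ is bounded, all entries but one are bounded, and the last is at bounded distance from $r$. The formula is now a quotient of the required kind.
\end{proof}

\begin{lemm}\label{action}
Suppose $S$ is the socle of a primitive group on a set $\Delta$ of small size. Then $|\Delta|$ is split over $S$, and a point stabilizer in $S$ descends from $S$.
\end{lemm}

\begin{proof}
By \cite{lie}, an almost simple primitive group has order less than $|\Delta|^9$, with two exceptions. One is an alternating socle acting on subsets or on partitions. The other is a classical socle acting on an orbit of subspaces, or, in the linear case, on pairs of subspaces of complementary dimensions. In characteristic two, symplectic groups also count as odd orthogonal groups.

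As $n$ is large, we are in one of these cases. Partitions are exponentially numerous, so an alternating group acts on subsets of bounded size, and the claim is clear. An orbit of subspaces of dimension or codimension $j\le n/2$ has at least $q^{jn/5}$ elements, so $j$ is bounded. The stabilizer then has one classical simple factor of bounded corank over the same field, and its other simple factors are bounded. The order formulas express its index as a quotient of the required kind.
\end{proof}

\section{Linear groups over finite fields}

Affine groups and Heisenberg groups both lead to a group acting on a vector space $E$ over $\FF_p$. Call a module for a group $J$ {\it natural} if the image of $J$ has a normal subgroup of bounded index equal to $SL_n(q)$, $SU_n(q)$, $Sp_n(q)$ or $\Omega_n^\varepsilon(q)$ on its natural module, with $n\ge9$ and $q$ bounded.

\begin{prop}\label{affine}
Let $H\subset GL(E)$ have at most $C$ orbits on $E^3$. Then $H$ has a subgroup $J$ of bounded index for which $E$ has bounded length, and each composition factor is bounded or natural.
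\end{prop}

\begin{proof}
The conclusion passes to subgroups of bounded index in $J$, because a quasisimple classical group with a proper subgroup of bounded index is bounded. Note also that if $H$ acts semilinearly on $E\neq0$ over a field $F$, then $F$ is bounded. Indeed, the pairs $(v,\lambda v)$ and $(v,\lambda'v)$ can be conjugate only if $\lambda$ and $\lambda'$ are Galois conjugate.

We argue by induction on $C$. If $E$ is reducible, a proper submodule and its quotient have fewer orbits on triples, and we are done. Suppose $E=E_1\op\cdots\op E_\ell$ is a system of imprimitivity. The number of nonzero coordinates of a vector is invariant, so $\ell<C$. We apply induction to the stabilizer of each $E_j$ and intersect the subgroups obtained.

So let $H$ be primitive, and let $N$ be a normal subgroup. By Clifford theory $E=U\ot_FU'$, where $F$ is the center of $\End_N E$ and $U$ is absolutely irreducible for $N$. Each $h\in H$ is a product $h_U\ot h_{U'}$ of semilinear maps. Suppose both factors have dimension at least two. Tensor rank is invariant, so one of them, say $U'$, is bounded. Consider triples $(u_i\ot u')$ with $u'$ fixed. They show that the group $H_U$ of all the $h_U$ has fewer orbits on $U^3$ than $H$ has on $E^3$. The kernel of $H\to P\Gamma L(U')$ has bounded index. It acts on $E\simeq U^{\dim U'}$ through a subgroup of bounded index of $H_U$, so induction applies.

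We may therefore assume that each normal subgroup either lies in a bounded field of scalars or is irreducible. Let $A$ be a maximal abelian normal subgroup. It is cyclic and bounded. If $C_H(A)=A$, then $H$ and $E$ are bounded. Otherwise let $N/A$ be a minimal normal subgroup of $H/A$ inside $C_H(A)/A$. Then $N$ is nonabelian with center $A$, so it is irreducible. Put $F=\End_NE$, $Q=|F|$ and $d=\dim_FE$. Then $Q$ is bounded, $C_H(N)\subset F^*$, and
\begin{equation}\label{count}
Q^{3d}\le C|H|.
\end{equation}

If $N/A$ is abelian, its coset representatives are eigenvectors for conjugation by $N$, with distinct characters. So $|N/A|\le d^2$, and $N$ has at most $1+2\log_2d$ generators. Hence $|H|\le Q(Qd^2)^{1+2\log_2d}$, and \eqref{count} bounds $d$.

Otherwise $L=[N,N]$ is a central product of $\ell$ quasisimple groups, permuted transitively by $H$. Their $F$-spans are matrix algebras of a common size $d_1\ge2$, with $d=d_1^\ell$. So $|H|\le\ell!\,Q^{2+\ell d_1^2}$. If $\ell\ge2$, then $\ell d_1^2\le2d$ and $\ell\le\log_2d$, and again \eqref{count} bounds $d$.

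There remains the case where $L$ is quasisimple, with simple quotient $S$. It is irreducible, $\End_LE=F$, and $[H:L]\le Q|\Out S|$. Apply lemma \ref{diam} to the preimage in $L$ of $\cC(S)\cup\{1\}$. This gives
$$Q^d\le C\,Q\,|\Out S|\,\big(Q+Q|\cC(S)|\big)^C.$$
If $S$ is sporadic, $E$ is bounded. If $S=A_n$, we get $d\le b\log n$ from \eqref{size}. Since $n!/2\le Q^{d^2}$, this bounds $n$. If $S$ is of Lie type, we get $d\le b\,r\log q$. In cross characteristic, the bounds of Landazuri and Seitz \cite[5.3.9]{kl} show that $d$ is at least an absolute multiple of $q^{r/2}$, so $S$ is bounded.

Finally let $q=p^f$ and $Q=p^a$. Steinberg's tensor product theorem gives $d\ge\max(2,r)^{f/a}$, see \cite[5.4.6, 5.4.7]{kl}. Together with $d\le bfr$, this bounds $f$. So $q$ is bounded and $d\le br$. If $r$ is large, $S$ is classical. Its nontrivial irreducible modules, other than the twists of the natural one, have dimension at least a constant times $r^2$ \cite[5.4.11]{kl}. So $E$ is natural for $J=H$.
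\end{proof}

\begin{coro}\label{order}
In this situation $H$ is admissible and $|E|$ is split over $H$. If $H$ preserves a nondegenerate alternating form, then $|E|^{1/2}$ is split over $H$.
\end{coro}

\begin{proof}
The groups $H$ and $J$ have the same simple factors, apart from bounded ones. The kernel of $J$ on the composition factors of $E$ is a $p$-group. So $H$ is admissible. A natural module has $qt$ elements for $SL_n(q)$, and $t^2$, $qt^2$ or $q^2t^2$ elements in the other cases. If $E$ is self-dual, the factors of type $SL_n$ come in dual pairs. So $|E|$ is a constant times the square of a monomial in the parameters, and the constant is a rational square because $|E|$ is a square.
\end{proof}

\section{The dimension formulas}

\begin{prop}\label{perm}
Let $G$ be a transitive permutation group on a finite set $\Omega$, with $r_4\le C$. Then $G$ is admissible, $|\Omega|$ is split over $G$, and a point stabilizer descends from $G$.
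\end{prop}

\begin{proof}
We use induction on $C$. Suppose $\Omega'$ is a nontrivial system of blocks and $\Delta$ is a block. Both $\Omega'$ and $\Delta$ have fewer orbits on quadruples than $\Omega$. So the stabilizer $G_\Delta$ descends from $G$, and a point stabilizer descends from $G_\Delta$. Hence $|\Omega|=|\Omega'||\Delta|$ is split. The kernel of $G$ on $\Omega'$ is a subdirect product of copies of a normal subgroup of the group induced on $\Delta$. So $G$ is admissible.

Let $G$ be primitive. If its socle $E$ is abelian, then $G=E\rtimes H$, where $H$ has at most $C$ orbits on $E^3$. Corollary \ref{order} applies.

Otherwise the socle is $N=S^\ell$, with $S$ nonabelian. The module $V=\CC[\Omega]$ has $m_2=r_4$. Each factor of $N$ has orbits of one common size, at least five, so its invariants have dimension at most $|\Omega|/5$. By averaging, at least $4\ell/5$ of the factors act nontrivially on some irreducible $N$-constituent of $V$. By lemma \ref{field}, $\ell$ is bounded, and so is $q$ if $S$ is of Lie type. Thus $[G:N]$ is bounded and $G$ is admissible.

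If $S$ is bounded there is nothing more to prove. If not, $S$ is standard. By lemma \ref{diam}, $|\Omega|\le(1+\ell|\cC(S)|)^C$ is small, and in particular less than $|S|$. The O'Nan--Scott theorem \cite{lps} then shows that $\Omega=\Delta^\ell$, with $N$ acting coordinatewise and $S$ the socle of a primitive group on $\Delta$. We conclude by lemma \ref{action}.
\end{proof}

Call $V$ {\it basic} if $\dim V>1$ and the preimage in $U(V)$ of every nontrivial closed normal subgroup of $\bar G$ is irreducible. Suppose $V$ is irreducible and primitive, of dimension greater than one, but not basic. By Clifford theory $V=U\ot U'$, where $U$ and $U'$ are primitive projective representations of $G$ of dimension greater than one. We view them as linear representations of the preimages of the corresponding projective groups.

\begin{prop}\label{basic}
Let $V$ be basic, with $m_4(G,V)\le C$. Then $G$ is admissible and $\dim V$ is split over $G$. Moreover $\End V$ is a quotient of $(\CC\op M)^{\ot C}$, where $M$ is one of the following:
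\begin{itemize}
\item the complexified Lie algebra of $\bar G$, which is semisimple;
\item a sum of lines permuted by $G$, indexed by a finite set on which $r_k$ is bounded in terms of $C$, $k$ and $m_{k+1}(G,V)$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose $\bar G^\circ\ne1$. It acts irreducibly, so it is semisimple with trivial centralizer. Write $V=\bigotimes U_j$ according to its simple factors. As in lemma \ref{field}, there are fewer than $C$ of them. So $\bar G^\circ$ has bounded index, and $G$ is admissible. Lemma \ref{diam} applies to $D=\CC\op M$, with $M$ the Lie algebra. If $\lambda$ is the highest weight of $U_j$, it follows that $\lambda+\lambda^*$ is a sum of at most $C$ roots. For a factor of bounded rank, this bounds $\dim U_j$. For a classical factor of large rank, it shows that $\lambda$ is given by a partition, or a pair of partitions, of bounded size. Then $\dim U_j$ is a constant times a product of boundedly many factors $n+a$, $a\in\ZZ$ \cite{ek}.

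Now let $\bar G$ be finite, with a minimal normal subgroup $N$. Suppose $N=S^\ell$ is nonabelian. Its centralizer is trivial, and lemma \ref{field} bounds $\ell$ and $q$. So $N$ has bounded index and $G$ is admissible. Let $M$ be the external direct sum of the lines of $\End V$ defined by the elements of the $\ell$ copies of $\cC(S)$. Lemma \ref{diam} applies to the image of $\CC\op M$. By \eqref{size} the tensor factors of $V$ have small dimension, and lemma \ref{small} applies.

Suppose finally that $N=E$ is elementary abelian. The commutator is a nondegenerate invariant alternating form on $E$, and $M=\End V$ is the direct sum of the lines defined by the elements of $E$. So $\dim V=|E|^{1/2}$, and $\bar G/E$ acts faithfully on $E$. Each orbit of $(k+1)$-tuples in $E$ with sum zero supports a nonzero invariant functional on $(\End V)^{\ot(k+1)}$, namely the trace of the product. Hence $r_k(E)\le m_{k+1}(G,V)$. We conclude by corollary \ref{order}.
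\end{proof}

\begin{proof}[Proof of theorem \ref{dim}]
We show by induction on $C$ that $G$ is admissible, and that $\dim V$ is split over $G$ when $V$ is irreducible. The case of dimension one is trivial, and the basic case is proposition \ref{basic}. If $V$ is reducible, its summands have smaller $m_4$, and $G$ is a subdirect product of its images.

Suppose $V=\bigoplus_{x\in\Omega}W_x=\Ind_H^GW$, with $\Omega=G/H$ finite and nontrivial. The block diagonal endomorphisms of $V^{\ot k}$ give
\begin{equation}\label{ind}
m_k(G,V)\ge m_k(H,W)+r_k(\Omega)-1.
\end{equation}
So $r_4(\Omega)\le C$ and $m_4(H,W)<C$. By proposition \ref{perm}, $|\Omega|$ is split over $G$ and $H$ descends from $G$. By induction $\dim W$ is split over $H$, hence over $G$. Admissibility follows as in proposition \ref{perm}.

In the remaining case $V=U\ot U'$. Now $(\End V)^{\ot4}$ contains $(\End U)^{\ot4}$, and also has an invariant coming from the traceless part of $\End U'$. So $U$ has smaller $m_4$, and likewise $U'$. As $\bar G$ is a subdirect product of its images in $PU(U)$ and $PU(U')$, induction applies.
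\end{proof}

Each simple object of the limit of a series comes from irreducible modules with bounded $m_4$. So the first part of theorem \ref{main} is also proved.

\section{The limit of a series}

Fix a series and an ultrafilter, and let $\Gamma$ be the ultraproduct of the $G_i$. An ultraproduct of objects attached to the $G_i$ is called {\it internal}. Modules, tensor products, sums over $\Gamma$-sets and averages over subgroups are all understood internally.

Let $H$ be an ultraproduct of closed subgroups of finite index. Call $H$ {\it open} if $\Gamma$ has finitely many orbits on $(\Gamma/H)^k$ for all $k$. A module $X$ for an open subgroup $H$ is {\it tame} if $\End_H(X^{\ot k})$ is finite dimensional over $\KK$ for all $k$.

\begin{lemm}\label{tame}
Open subgroups are closed under finite intersections. Tame modules are closed under duals, finite sums, summands, tensor products, and restriction and induction between open subgroups. If $H$ is open and has finitely many orbits on each $(H/H')^k$, where $H'$ is an ultraproduct of closed subgroups of finite index in $H$, then $H'$ is open. The index of an open subgroup lies in $\kk$.
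\end{lemm}

\begin{proof}
H\"older's inequality for characters takes care of products, hence of intersections. Let $H'\subset H$ be open, and let $\pi$ be the permutation character of $\Gamma/H'$. Then $\int_{H'}|\chi|^{2k}\le\int_H|\chi|^{2k}\pi$, and $\int_H\pi^2$ is finite. The Cauchy--Schwarz inequality takes care of restriction.

The invariants in a tensor power of an induced module are a finite sum, over orbits of tuples, of invariants of open subgroups in products of tame modules. So induction preserves tameness. The same argument with permutation modules gives the third assertion. The last one is proposition \ref{perm}.
\end{proof}

We need one result from model theory. By \cite[Theorem 2]{ch}, an ultraproduct of finite structures with finitely many internal $k$-types for each $k$ is smoothly approximable. Apply this to a finite union $\Omega$ of sets $\Gamma/H$ with $H$ open, with one relation for each orbit on tuples. It says that {\it every finite subset of $\Omega$ lies in a finite subset $N$ such that $\Gamma$-conjugate tuples of $N$ are conjugate under the setwise stabilizer of $N$}.

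\begin{lemm}\label{split}
Let $0\to\KK\to\cA\to R\to0$ be an exact sequence of torsion free abelian groups with an action of $\Gamma$, trivial on $\KK$. Suppose each element of $\cA$ is fixed by an open subgroup. Then the sequence splits equivariantly.
\end{lemm}

\begin{proof}
It suffices to show that $\KK$ injects into the coinvariants of $\cA\ot\QQ$, since there is then an invariant $\QQ$-linear retraction. Let $\lambda=\sum_j(\gamma_ja_j-a_j)$ belong to $\KK$. Choose points $x_j$, in a set $\Omega$ as above, whose stabilizers fix the $a_j$. Choose $N$ containing all the $x_j$ and $\gamma_jx_j$.

We may change each $\gamma_j$ so that it stabilizes $N$, without changing $\gamma_ja_j$. The setwise stabilizer of $N$ acts through a finite group on the elements fixed by the pointwise stabilizer. Averaging over this finite group gives $\lambda=0$.
\end{proof}

\section{The field of definition}

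Fix a derivation $\partial$ of $\KK$ vanishing on $\kk$. We lift it to tensors, adding one kind of module at a time.

A tame module $X$ for an open subgroup $H$ gives a family of conjugate modules $X_x$, labelled by $x\in\Gamma/H$. A {\it system} is a finite disjoint union of such families. A {\it word} $w$ is a finite sequence of labels with signs. Let $X_w$ be the corresponding tensor product of modules $X_x$ and their duals. Let $S(w)\subset X_w$ be the space of vectors fixed by some open subgroup.

A {\it connection} on the system is a family of additive maps $\nabla:S(w)\to S(w)$ with the following properties:
\begin{itemize}
\item $\nabla=\partial$ on $S(\emptyset)=\KK$, and $\nabla(u\ot v)=\nabla u\ot v+u\ot\nabla v$;
\item $\nabla$ commutes with permutations, contractions and the action of $\Gamma$;
\item $\nabla$ kills the identity tensor of each $X_x$.
\end{itemize}
A system is {\it flat} if it has a connection. We may always add to $\nabla$ an $H$-invariant endomorphism $\theta$ of one $X$, with the conjugates of $\theta$ acting as derivations on all tensors. We call this a {\it change of gauge}.

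Let $\fg\subset\End V$ be the complexified Lie algebra of the derived group of $\Gamma^\circ$, and let $\fg_x$ be its simple ideals. As in \eqref{ind}, they have open stabilizers and are tame.

\begin{lemm}\label{lie}
The system formed by the $\fg_x$ is flat.
\end{lemm}

\begin{proof}
Open subgroups contain $\Gamma^\circ$. So $S(w)$ is a tensor product, over distinct labels $x$, of spaces of $\fg_x$-invariant tensors in $\fg_x$ and its dual. It is enough to find $\kk$-forms of these spaces which are stable under isomorphisms and tensor operations. We then let $\nabla$ act on coefficients.

If $\fg_x$ has finite dimension over $\KK$, use its form over $\bar\QQ$. Otherwise it is classical of unbounded rank, and its parameter $n$ lies in $\kk$. Identify $\fg_x$ with its dual by the trace form. By classical invariant theory, the invariants are spanned by products of traces of products in the natural module. Automorphisms preserve these tensors up to sign and order of the factors. Their contractions are combinations of tensors of the same kind, with coefficients in $\QQ(n)$. Take their $\kk$-span.
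\end{proof}

\begin{lemm}\label{ops}
A flat system remains flat after adjoining either of the following:

1. for $H$ open, an $H$-summand of a finite sum of modules $X_w$ whose labels are fixed by $H$;

2. a module induced from some $X_x$ to a larger open subgroup.
\end{lemm}

\begin{proof}
For a direct sum, define $\nabla$ componentwise. Let $e$ be the invariant projector on a summand. Differentiating $e^2=e$ shows that the change of gauge $\theta=[e,\nabla e]$ makes $\nabla e=0$. Then $\nabla$ restricts to the summand.

For an induced module, a tensor $u$ has components $u_{\bar x}$ indexed by tuples of labels. Put $(\nabla u)_{\bar x}=\nabla(u_{\bar x})$. This is an internal tensor, because an open subgroup fixing $u$ has finitely many orbits on tuples and $\nabla$ is equivariant. Only the contractions need checking. A component of a contraction is a finite sum, over orbits, of terms
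$$[H':H'']\;p(z).$$
Here $H''\subset H'$ are open, $z$ is a contraction of a component of $u$, and $p$ is the projection on the $H'$-invariants. The index is killed by $\partial$, by lemma \ref{tame}. The vector $p(z)$ is the unique invariant with $\langle p(z),v\rangle=\langle z,v\rangle$ for all invariant $v$ in the dual. Since $\nabla$ preserves invariants, differentiating this identity gives $\nabla p(z)=p(\nabla z)$.
\end{proof}

The main step is to pass from $\End W$ to $W$.

\begin{prop}\label{root}
Let $W$ be a tame module for an open subgroup $H$. A flat system containing the family of $A=\End W$ remains flat after adjoining $W$.
\end{prop}

\begin{proof}
Let $\mu$ be the multiplication of $A$. Differentiating associativity shows that $\nabla\mu$ is an invariant Hochschild $2$-cocycle. The matrix algebra $A$ has an invariant separability element, so $\nabla\mu$ is the coboundary of an invariant endomorphism of $A$. After a change of gauge, $\nabla\mu=0$.

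Then $\nabla$ kills the unit and the regular trace of $A$. Since $(\dim W)^2=\dim A$ is killed by $\partial$, so is $\dim W$. Hence $\nabla$ kills the trace of $W$. It therefore kills the inverse of the trace form, which is the flip in $A\ot A=\End(W\ot W)$.

Let $\Omega=\Gamma/H$ be the set of new labels. The {\it weight} of a word is the signed sum of its new labels, an element of the free abelian group $\ZZ[\Omega]$. In a word of weight zero, match each $W_x$ with a $W_x^*$. This gives a word in the old system, and so defines $\nabla$ on $S(w)$. Two matchings differ by multiplication by flips, so the result does not depend on the choice. All the rules for a connection hold in weight zero, since contracting a matched pair is taking the trace.

Let $R\subset\ZZ[\Omega]$ be the set of weights of words with $S(w)\ne0$. If $u_0\in S(w)$ is nonzero, complete reducibility gives a vector $v_0$, in the space $S$ of the dual word, with $\langle v_0,u_0\rangle=1$. So $R$ is a $\Gamma$-stable subgroup.

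For $\rho\in R$, let $\cA_\rho$ be the set of families $D$ of additive operators on the spaces $S(w)$ of weight $\rho$ which commute with permutations and contractions and satisfy
$$D(z\ot u)=\nabla z\ot u+z\ot Du\qquad\text{for $z$ of weight zero}.$$
Choose $u_0$ of weight $\rho$ and $v_0$ as above, and let $\kappa$ be the contraction of the factors of $v_0$ with those of $u_0$. Every $u$ of weight $\rho$ equals $\kappa(u\ot v_0\ot u_0)$, and $u\ot v_0$ has weight zero. The formula
\begin{equation}\label{D}
Du=\kappa\big(\nabla(u\ot v_0)\ot u_0\big)
\end{equation}
defines an element of $\cA_\rho$. If $\phi$ is the difference of two elements, then
$$\phi(u)=\kappa(u\ot v_0\ot\phi(u_0))=\langle v_0,\phi(u_0)\rangle\,u.$$
So $\cA_\rho$ is a torsor under $\KK$, acting by addition of scalars.

Given $D\in\cA_\rho$ and $D'\in\cA_{\rho'}$, there is a unique $D''\in\cA_{\rho+\rho'}$ with
$$D''(u\ot u')=Du\ot u'+u\ot D'u'.$$
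Indeed, if $D$ and $D'$ are given by \eqref{D}, use \eqref{D} with $u_0\ot u_0'$ and $v_0\ot v_0'$. The general case follows by adding scalars. This operation makes $\cA=\bigsqcup_\rho\cA_\rho$ an abelian group with neutral element $\nabla$, and an extension of $R$ by $\KK$.

The group $\Gamma$ acts on $\cA$. The operator \eqref{D} is fixed by any open subgroup fixing $u_0$, $v_0$ and their labels. By lemma \ref{split} there is an equivariant additive section $\rho\mapsto D_\rho$. The $D_\rho$ form the required connection.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}, part 2]
We first show that $V$ belongs to a flat system. It is a finite sum of modules $\Ind_H^\Gamma W$ with $W$ an ultraproduct of primitive irreducible modules. By \eqref{ind}, $H$ is open and $W$ is tame. Each $W$ is a tensor product of finitely many basic projective modules $U_j$, and $\End W=\bigotimes\End U_j$.

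Start from lemma \ref{lie}, and adjoin $\fg$ by lemma \ref{ops}. By proposition \ref{basic}, each $\End U_j$ is a summand of a tensor power of $\KK\op M_j$. Here $M_j$ is a summand of $\fg$, or a finite sum of modules induced from one dimensional modules. The subgroups from which we induce are open, by lemma \ref{tame}. A one dimensional module has trivial endomorphism algebra, so it can be adjoined by proposition \ref{root}. Lemma \ref{ops} now lets us adjoin the $M_j$, and then $\End W$. We adjoin $W$ by proposition \ref{root}, and finally $V$ by lemma \ref{ops}.

So for every $\partial$ we have a connection on the spaces
$$I(a,b)=(V^{\ot a}\ot V^{*\ot b})^\Gamma.$$
These spaces determine $\cT$, together with their tensor products, permutations, contractions and identity tensor. Truncate at $a+b\le k$ and choose bases. The structure constants form a point $y$ of an affine space over $\QQ$, on which changes of basis act through a product $\mathbf H$ of general linear groups. The existence of the connection says that $\partial y$ is tangent to the orbit $\mathbf Hy$.

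Let $Y$ be the Zariski closure of $y$ over $\kk$. Its tangent space at $y$ is spanned by the vectors $\partial y$. So the closure of $\mathbf HY$ has the same dimension as $\mathbf Hy$. This closure is irreducible and defined over $\kk$, and $\mathbf Hy$ is open in it. Hence $\mathbf Hy$ has a $\kk$-point, and each truncation has a $\kk$-form.

Two $\kk$-forms that become isomorphic over $\KK$ are isomorphic over $\kk$, by the Nullstellensatz. So the forms can be chosen compatibly as $k$ grows, and they define a structure $I'$ over $\kk$. The isomorphisms between the $k$-th truncations of $I'\ot\KK$ and $I$ form a torsor under an algebraic group. The images of these torsors under restriction stabilize, by the descending chain condition. Hence $I'\ot\KK\simeq I$.

The endomorphism algebras of the category defined by $I'$ are semisimple, because they become so over $\KK$. Its additive and idempotent completion is the required $\kk$-form of $\cT$.
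\end{proof}

We end with an application to word measures. The following integrals are known to be rational functions of $n$ for symmetric and unitary groups \cite{nica,mp}.

\begin{coro}
Let $X_1,\dots,X_l$ be objects of the limit of a series, and let $w_1,\dots,w_l$ be words in a free group of rank $m$. The limit of the integrals
$$\int_{G_i^m}\prod_j\chi_{X_j}\big(w_j(g_1,\dots,g_m)\big)\,dg_1\cdots dg_m$$
is algebraic over $\QQ(t_1,\dots,t_s)$.
\end{coro}

\begin{proof}
Integrating over one $g_a$ gives the projector on the invariants of a tensor product of the $X_j$ and their duals. The integral is a complete contraction of these $m$ projectors, and they are defined over $\kk$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{car} R.W. Carter, {\it Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{ch} G. Cherlin, E. Hrushovski, {\it Finite structures with few types}, Ann. of Math. Studies 152, Princeton, 2003.

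\bibitem{cdm} A.M. Cohen, R. de Man, {\it Computational evidence for Deligne's conjecture regarding exceptional Lie groups}, C. R. Acad. Sci. Paris 322 (1996), 427--432.

\bibitem{del} P. Deligne, {\it La s\'erie exceptionnelle de groupes de Lie}, C. R. Acad. Sci. Paris 322 (1996), 321--326.

\bibitem{del2} P. Deligne, {\it La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in Algebraic groups and homogeneous spaces, Tata Institute, 2007, 209--273.

\bibitem{ek} N. El Samra, R.C. King, {\it Dimensions of irreducible representations of the classical Lie groups}, J. Phys. A 12 (1979), 2317--2328.

\bibitem{gm} M. Geck, G. Malle, {\it The character theory of finite groups of Lie type}, Cambridge, 2020.

\bibitem{gt} R.M. Guralnick, P.H. Tiep, {\it Decompositions of small tensor powers and Larsen's conjecture}, Represent. Theory 9 (2005), 138--208.

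\bibitem{har} N. Harman, {\it Deligne categories as limits in rank and characteristic}, arXiv:1601.03426.

\bibitem{hs} N. Harman, A. Snowden, {\it Classical interpolation categories}, arXiv:2507.12216.

\bibitem{klm} W.M. Kantor, M.W. Liebeck, H.D. Macpherson, {\it $\aleph_0$-categorical structures smoothly approximated by finite substructures}, Proc. London Math. Soc. 59 (1989), 439--463.

\bibitem{kl} P. Kleidman, M.W. Liebeck, {\it The subgroup structure of the finite classical groups}, Cambridge, 1990.

\bibitem{knop} F. Knop, {\it Tensor envelopes of regular categories}, Adv. Math. 214 (2007), 571--617.

\bibitem{lm} J.M. Landsberg, L. Manivel, {\it Triality, exceptional Lie algebras and Deligne dimension formulas}, Adv. Math. 171 (2002), 59--85.

\bibitem{lie} M.W. Liebeck, {\it On minimal degrees and base sizes of primitive permutation groups}, Arch. Math. 43 (1984), 11--15.

\bibitem{lps} M.W. Liebeck, C.E. Praeger, J. Saxl, {\it On the O'Nan--Scott theorem for finite primitive permutation groups}, J. Austral. Math. Soc. 44 (1988), 389--396.

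\bibitem{mp} M. Magee, D. Puder, {\it Matrix group integrals, surfaces, and mapping class groups I: $U(n)$}, Invent. Math. 218 (2019), 341--411.

\bibitem{meir} E. Meir, {\it Interpolations of monoidal categories and algebraic structures by invariant theory}, arXiv:2105.04622.

\bibitem{nica} A. Nica, {\it On the number of cycles of given length of a free word in several random permutations}, Random Structures Algorithms 5 (1994), 703--730.

\bibitem{sno} A. Snowden, {\it Interpolation of the oscillator representation and Azumaya algebras in tensor categories}, arXiv:2408.00233.

\bibitem{wolf} D. Wolf, {\it Multidimensional exact classes, smooth approximation and bounded 4-types}, arXiv:2005.12341.

\end{thebibliography}

\end{document}
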